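\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\vZ}{\mathbf{Z}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Int}{\operatorname{int}}
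\newcommand{\D}{\,{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}

\title{Weak versus strong convergence for the compressible Euler system in the presence of obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feireisl and Hofmanov\'a proved that a finite energy consistent approximation of the isentropic Euler system on $R^d$ converges strongly if its weak limit is a weak solution. We determine how far this property extends. In any domain, the convergence is strong outside the convex hull of the complement, provided the energy defect grows sublinearly at infinity. The growth condition is optimal. So is the hull, for every smooth compact obstacle in dimensions two and three: there are exact, energy conserving solutions that converge weakly to a state of rest and oscillate throughout the fluid part of the hull. If no energy concentrates on the convex part of the wall, strong convergence is restored for a class of obstacles containing the star--shaped ones. In the plane, it is restored if and only if no segment in the closed fluid domain is perpendicular to the wall at both ends.
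\end{abstract}

\section{Introduction}

In \cite[Theorem 2.6]{FH}, Feireisl and Hofmanov\'a found a rigidity property of compressible fluids. Suppose that a sequence of fields on $R^d$ has bounded energy and satisfies the isentropic Euler system up to errors tending to zero. If its weak limit solves the system, then the sequence converges strongly. We ask what remains of this statement when the gas flows around a solid body $K$.

The known extensions are the following. Chaudhuri \cite{Cha} treated the complete Euler system, again on $R^d$. Feireisl and Hofmanov\'a \cite{FH2} covered the exterior of a compact \emph{convex} body. In bounded domains, the conclusion holds if the convergence is already known to be strong near the boundary, see Feireisl et al.\ \cite{FLSW}, or if the energy defect in a boundary strip of width $r$ is $o(r)$, see \cite[Theorem 5.1]{FH}. For the complete system with prescribed initial energy there is a different argument, based on conservation of energy, see \cite[Theorem 2.5]{FH} and the survey \cite{Fei}. We know of no result, positive or negative, on the convergence inside the convex hull of a general non--convex obstacle.

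We prove three theorems.
\begin{itemize}
\item In an arbitrary domain, the convergence is strong outside the closed convex hull $H$ of $K$. Bounded energy is replaced by the optimal condition that the energy defect in a ball of radius $L$ is $o(L)$ (Theorem \ref{T1}).
\item For star--shaped obstacles, and for all planar obstacles without a double normal, the entire defect is bounded by the energy that concentrates on the convex part of the wall. If there is no such concentration, the convergence is strong up to the boundary (Theorem \ref{T2}).
\item The hull in the first result and the planar condition in the second one are optimal, already for exact weak solutions satisfying the slip condition and the local energy balance (Theorem \ref{T3}).
\end{itemize}
In particular, the rigidity property holds outside a smooth obstacle \emph{if and only if} the obstacle is convex.

As in \cite{FH}, everything is encoded in a positive semidefinite defect measure $\bD$ with $\Div\bD=0$. The new phenomenon is that $\bD$ may charge the wall. A thin fast jet can follow a convex wall, held in place by a drop of pressure. In the limit it becomes a membrane that transmits tangential forces, and this membrane can balance a turbulent stress in the fluid. The balance is subject to one linear condition for each Killing field of the wall. The main step in our construction is to show that these conditions can always be met.

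Several ideas are borrowed. The defect measure and the passage from $\bD=0$ to strong convergence come from \cite{FH}. For compact $K$ and finite $\bD$, the confinement of $\bD$ to $H$ is essentially contained in \cite{FH2}; it was also proved by Bouchitt\'e et al.\ \cite{BMMS} for webs under tension. The vector fields in Theorem \ref{T2} are the multipliers of scattering theory, see Morawetz \cite{Mor} and Strauss \cite{Str}. Morawetz, Ralston and Strauss \cite[Section 4]{MRS} constructed such fields outside planar obstacles. Proposition \ref{Pplane} is a variant of their result, which we prove in the form needed here. Exact solutions are produced by the convex integration of De Lellis and Sz\'ekelyhidi \cite{DLS}, with a time independent density as in Chiodaroli \cite{Chi} and Akramov and Wiedemann \cite{AW}.

Section \ref{M} contains the definitions and the main results. Convergence is proved in Section \ref{C}, and the counterexamples are built in Section \ref{N}. Section \ref{R} discusses the hypotheses.

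\section{Approximate solutions in general domains, main results}
\label{M}

We consider the isentropic Euler system
\begin{equation}\label{Euler}
\partial_t\vr+\Div\vm=0,\qquad \partial_t\vm+\Div\bF(\vr,\vm)=0\qquad\mbox{in }(0,T)\times\Omega,
\end{equation}
where $\Omega\subset R^d$ is open. The flux and the energy are
\[
\bF(\vr,\vm)=\frac{\vm\otimes\vm}{\vr}+p(\vr)\bI,\qquad
E(\vr,\vm)=\frac{|\vm|^2}{2\vr}+\frac{p(\vr)}{\gamma-1},\qquad p(\vr)=a\vr^\gamma,\ a>0,\ \gamma>1.
\]
For $\vr=0$, the quotients are zero if $\vm=0$, and $E=\infty$ otherwise.

\subsection{Geometry of the obstacle}

Let $K=R^d\setminus\Omega$, let $H$ be the closed convex hull of $K$, and let $B_L=\{|x|<L\}$. We call $\Omega$ an \emph{exterior domain} if $d\geq2$, $\Omega$ is connected, and $K$ is the closure of a non--empty bounded open set with $C^\infty$ boundary $\Gamma$.

In this case, $\vn$ denotes the unit normal pointing out of $\Omega$, and $\delta$ is the signed distance to $\Gamma$, positive in $\Omega$. Thus $\Grad\delta=-\vn$ on $\Gamma$. Near $\Gamma$, let $\kappa$ be the largest eigenvalue of $\Grad^2\delta$. It is continuous and non--negative. On $\Gamma$, it vanishes where the wall is flat or hollow. A field $\bfphi\in C_c^\infty(\Ov\Omega;R^d)$ is \emph{tangential} if $\bfphi\cdot\vn=0$ on $\Gamma$. A \emph{chord} is an open segment in $\Omega$ with both ends on $\Gamma$.

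\begin{Definition}
Let $\Omega$ be an exterior domain. A \emph{multiplier} is a field $\vZ\in C_c^\infty(\Ov\Omega;R^d)$ such that $\vZ\cdot\vn\leq0$ on $\Gamma$ and the symmetric part of $\Grad\vZ$ is positive definite on $\Ov\Omega\cap H$. A \emph{double normal} is a segment $[y,z]\subset\Ov\Omega$, with $y\neq z$ on $\Gamma$, that is perpendicular to $\Gamma$ at both ends.
\end{Definition}

If $K$ is star--shaped about $x_0$, then $x-x_0$, cut off outside a neighborhood of $H$, is a multiplier.

\subsection{Consistent approximations and weak solutions}

\begin{Definition}\label{Dcons}
A sequence $[\vr_n,\vm_n]$, $\vr_n\geq0$, is a \emph{consistent approximation} if
\begin{equation}\label{bound}
\sup_n\ \operatorname*{ess\,sup}_{t\in(0,T)}\int_{\Omega\cap B_L}E(\vr_n,\vm_n)\dx<\infty\quad\mbox{for every }L,
\end{equation}
and
\begin{equation}\label{cons}
\int_0^T\!\!\int_\Omega[\vr_n\partial_t\phi+\vm_n\cdot\Grad\phi]\dx\dt\to0,\qquad
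\int_0^T\!\!\int_\Omega[\vm_n\cdot\partial_t\bfphi+\bF(\vr_n,\vm_n):\Grad\bfphi]\dx\dt\to0
\end{equation}
for all smooth $\phi,\bfphi$ with compact support in $(0,T)\times\Omega$. In an exterior domain, it is consistent \emph{up to the boundary} if \eqref{cons} holds for all smooth $\phi,\bfphi$ with compact support in $(0,T)\times\Ov\Omega$ and $\bfphi\cdot\vn|_\Gamma=0$. A pair $[\vr,\vm]$ is a \emph{weak solution} (up to the boundary) if the constant sequence $[\vr,\vm]$ is consistent (up to the boundary).
\end{Definition}

By \eqref{bound}, a subsequence converges weakly in $L^\gamma\times L^{\frac{2\gamma}{\gamma+1}}$ on bounded subsets of $(0,T)\times\Omega$. We always assume that it has been extracted, and call $[\vr,\vm]$ the \emph{limit}. By convexity, the limit also satisfies \eqref{bound}. We abbreviate $E_n=E(\vr_n,\vm_n)$ and $E=E(\vr,\vm)$. The sequence \emph{converges strongly on} a bounded set $A\subset\Omega$ if, for all $1\leq q<\infty$,
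\[
[\vr_n,\vm_n,E_n]\to[\vr,\vm,E]\quad\mbox{in }L^q\big(0,T;L^\gamma(A)\times L^{\frac{2\gamma}{\gamma+1}}(A;R^d)\times L^1(A)\big).
\]

In place of far field conditions, we only require
\begin{equation}\label{growth}
\liminf_{L\to\infty}\ \frac1L\ \limsup_{n\to\infty}\int_0^T\!\!\int_{\Omega\cap B_L}(E_n-E)\dx\dt=0.
\end{equation}
In \cite{FH}, the energy relative to a constant state is bounded in $L^\infty(0,T;L^1(R^d))$. The relative energy is non--negative and differs from the energy by an affine function of $[\vr,\vm]$. Hence the upper limit in \eqref{growth} is then bounded uniformly in $L$, and \eqref{growth} holds.

In an exterior domain, we measure concentration on the convex part of the wall by
\begin{equation}\label{omega}
\omega=\lim_{r\to0}\ \limsup_{n\to\infty}\int_0^T\!\!\int_{\{0<\delta<r\}}\kappa\,E_n\dx\dt.
\end{equation}
For example, $\omega=0$ if the densities and velocities are uniformly bounded near $\Gamma$. No rate in $r$ is required.

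\subsection{Main results}

\begin{Theorem}[Convergence outside the convex hull]\label{T1}
Let $\Omega\subset R^d$ be open, $d\geq1$. Suppose that a consistent approximation satisfies \eqref{growth} and that its limit is a weak solution. Then it converges strongly on every compact subset of $R^d\setminus H$.
\end{Theorem}

For $\Omega=R^d$ we have $H=\emptyset$, and both hypotheses are also necessary for the conclusion. On the local form of the conclusion, see Section \ref{R}.

\begin{Theorem}[Convergence inside the convex hull]\label{T2}
Let $\Omega$ be an exterior domain. Assume that $\Omega$ admits a multiplier, or that $d=2$ and $\Omega$ has no double normal. Suppose that an approximation is consistent up to the boundary and satisfies \eqref{growth}, and that its limit is a weak solution up to the boundary. Then
\begin{equation}\label{est}
\limsup_{n\to\infty}\int_0^T\!\!\int_{\Omega\cap B_L}(E_n-E)\dx\dt\leq C(\Omega,\gamma)\,\omega\quad\mbox{for every }L.
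\end{equation}
If $\omega=0$, the approximation converges strongly on $\Omega\cap B_L$ for every $L$.
\end{Theorem}

To state the converse, fix $\vr_\infty>0$. We say that $[\vr_n,\vm_n]$ is a sequence of \emph{conservative solutions tending weakly to rest} if the following holds.
\begin{itemize}
\item Each $[\vr_n,\vm_n]$ is a bounded weak solution up to the boundary, with $\inf\vr_n>0$, and equals $[\vr_\infty,0]$ outside a ball independent of $n$.
\item The functions $\vr_n$ and $|\vm_n|$ do not depend on $t$, and
\begin{equation}\label{energy}
\partial_tE_n+\Div\Big[(E_n+p(\vr_n))\frac{\vm_n}{\vr_n}\Big]=0
\end{equation}
holds weakly, with test functions in $C_c^\infty((0,T)\times\Ov\Omega)$.
\item The bound \eqref{bound} holds, $\vr_n-\vr_\infty\to0$ in $L^\gamma(\Omega)$, and $\vm_n\to0$ weakly.
\end{itemize}
Such a sequence is consistent up to the boundary and satisfies \eqref{growth}. Its limit is the smooth solution $[\vr_\infty,0]$.

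\begin{Theorem}[Optimality]\label{T3}
Let $\Omega\subset R^d$, $d=2,3$, be an exterior domain and let $\vr_\infty>0$.
\begin{itemize}
\item[{\bf (i)}] There are conservative solutions tending weakly to rest such that
\[
\frac{|\vm_n|^2}{\vr_n}\to e\ \mbox{ in }L^1_{\rm loc}(\Omega),\qquad
\frac{|\vm_n|^2}{\vr_n}\dx\to e\dx+e_\Gamma\D S\ \mbox{ weakly-(*) on }\Ov\Omega,
\]
where $e,e_\Gamma$ are smooth, $e>0$ in $\Omega\cap\Int H$, and $e_\Gamma>0$ on $\Gamma$. In particular, no subsequence of $\vm_n$ converges to its weak limit a.e.\ on a subset of $(0,T)\times(\Omega\cap H)$ of positive measure.
\item[{\bf (ii)}] If $d=2$ and $[y,z]$ is a double normal, there are conservative solutions tending weakly to rest such that $\omega=0$ and $|\vm_n|^2/\vr_n$ converges weakly-(*) to the length measure on $[y,z]$.
\end{itemize}
\end{Theorem}

If $K$ is not convex, then $\Omega\cap\Int H\neq\emptyset$. The three theorems therefore give the following characterization.

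\begin{Corollary}
Let $\Omega\subset R^d$, $d=2,3$, be an exterior domain. Consider the approximations that are consistent up to the boundary, satisfy \eqref{growth}, and have a weak solution up to the boundary as their limit.
\begin{itemize}
\item[{\bf (i)}] All of them converge strongly on compact subsets of $\Omega$ if and only if $K$ is convex.
\item[{\bf (ii)}] For $d=2$, all those with $\omega=0$ converge strongly on bounded subsets of $\Omega$ if and only if $\Omega$ has no double normal.
\end{itemize}
\end{Corollary}

\section{Convergence of consistent approximations}
\label{C}

We prove Theorems \ref{T1} and \ref{T2}. The limit is fixed, and the hypotheses pass to subsequences, along which $\omega$ cannot increase. It is therefore enough to show that every subsequence has a further subsequence for which the conclusions hold.

\subsection{Turbulent defect measure}

We use the defect measure of \cite{FH}, integrated in time. By \eqref{bound}, we may assume that
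\[
1_\Omega\int_0^T\Big(\frac{\vm_n\otimes\vm_n}{\vr_n}-\frac{\vm\otimes\vm}{\vr}\Big)\dt\to\mathfrak R,\qquad
1_\Omega\int_0^T\big(p(\vr_n)-p(\vr)\big)\dt\to\mathfrak P
\]
weakly-(*) as Radon measures on $R^d$. The functions $(\vm\cdot\xi)^2/\vr$ and $p(\vr)$ are convex and lower semicontinuous. Hence $\mathfrak R$ is positive semidefinite and $\mathfrak P\geq0$. Put
\[
\bD=\mathfrak R+\mathfrak P\,\bI,\qquad \mathfrak E=\frac12\tr\mathfrak R+\frac{1}{\gamma-1}\mathfrak P.
\]
The measures $\mathfrak E$ and $\tr\bD$ are comparable, with constants depending on $d$ and $\gamma$. Since $E_n\geq0$, for $O$ bounded and open and $A$ compact we have
\begin{equation}\label{port}
\mathfrak E(O)\leq\liminf_{n\to\infty}\int_0^T\!\!\int_{O\cap\Omega}(E_n-E)\dx\dt,\qquad
\limsup_{n\to\infty}\int_0^T\!\!\int_{A\cap\Omega}(E_n-E)\dx\dt\leq\mathfrak E(A).
\end{equation}
The same holds for the kinetic and internal energies separately. Thus \eqref{growth} yields
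\begin{equation}\label{Dgrowth}
\liminf_{L\to\infty}L^{-1}\tr\bD(B_L)=0.
\end{equation}

Test the approximate and the limit momentum equations by $\psi(t)\bfphi(x)$, $\psi\in C_c^\infty(0,T)$, and subtract. As $\vm_n\to\vm$ weakly,
\[
\int_0^T\psi\int_\Omega\big[\bF(\vr_n,\vm_n)-\bF(\vr,\vm)\big]:\Grad\bfphi\dx\dt\to0.
\]
The inner integral is bounded uniformly in $t$ and $n$, so $\psi$ may be replaced by $1$. We obtain
\begin{equation}\label{div}
\int\Grad\bfphi:\D\bD=0.
\end{equation}
This holds for $\bfphi\in C_c^\infty(\Omega;R^d)$ in Theorem \ref{T1}, and for all tangential $\bfphi$ in Theorem \ref{T2}.

Below, $h(s)=\exp(-1/s)$ for $s>0$ and $h(s)=0$ for $s\leq0$. We repeatedly use that $\bD\ve=0$ on any set where the measure $\ve\cdot\bD\ve$ vanishes, because $\bD$ is positive semidefinite.

\subsection{Equation $\Div\bD=0$ in a half--space}

\begin{Proposition}\label{Phalf}
Let $\bD$ be a positive semidefinite Radon measure satisfying \eqref{Dgrowth}. If $\Div\bD=0$ in an open half--space, then $\bD=0$ there.
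\end{Proposition}

\begin{proof}
Let $\ell$ be an affine function with unit gradient $\ve$ such that $\{\ell\geq0\}$ lies in the half--space. Let $\vY$ be a bounded smooth field supported in $\{\ell\geq0\}$ for which $\Grad\vY:\bD$ is a non--negative measure. Take $\chi\in C_c^\infty(B_1)$, $\chi\geq0$, equal to $1$ near the origin. Testing by $\chi(x/L)\vY$ gives
\[
\int\chi(x/L)\,\Grad\vY:\D\bD\leq\frac CL\tr\bD(B_L).
\]
By \eqref{Dgrowth} and Fatou's lemma, $\Grad\vY:\bD=0$.

The choice $\vY=h(\ell)\ve$ shows that $\bD\ve=0$ in $\{\ell>0\}$. Next take $\vY=h(\ell)\Grad f$ with $f=\sqrt{1+|x|^2}$. As $\bD\ve=0$, we have
\[
\Grad\vY:\bD=h(\ell)\,\Grad^2f:\bD\geq h(\ell)f^{-3}\tr\bD.
\]
Hence $\bD=0$ in $\{\ell>0\}$. These sets exhaust the half--space.
\end{proof}

\subsection{Equation $\Div\bD=0$ up to the wall}

Fix a smooth non--increasing function $\beta$ with $\beta=1$ on $(-\infty,\frac12]$ and $\beta=0$ on $[1,\infty)$. Write $\beta_\ep=\beta(\delta/\ep)$. Functions on $\Gamma$ are extended to a neighborhood as constants along the normals.

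\begin{Proposition}\label{Pwall}
Let $\Omega$ be an exterior domain. Let $\bD$ be a positive semidefinite Radon measure on $\Ov\Omega$ satisfying \eqref{div} for all tangential $\bfphi$. If $\vZ\in C_c^\infty(\Ov\Omega;R^d)$ and $\vZ\cdot\vn\leq0$ on $\Gamma$, then
\[
\int\Grad\vZ:\D\bD\leq\max_\Gamma|\vZ\cdot\vn|\int_\Gamma\kappa\D\tr\bD.
\]
\end{Proposition}

\begin{proof}
The fields $\delta\beta_\ep\Grad\delta$ are tangential. Their gradients are uniformly bounded and converge pointwise to $1_\Gamma\,\vn\otimes\vn$ as $\ep\to0$. Hence $\bD\vn=0$ on $\Gamma$.

Let $g=-\vZ\cdot\vn\geq0$ on $\Gamma$. The field $\vZ-\beta_\ep g\Grad\delta$ is tangential. Since $\beta'\leq0$,
\[
\int\Grad\vZ:\D\bD=\int\Grad(\beta_\ep g\Grad\delta):\D\bD\leq\int\beta_\ep\big(\Grad\delta\otimes\Grad g+g\Grad^2\delta\big):\D\bD.
\]
As $\ep\to0$, the right--hand side tends to $\int_\Gamma g\,\Grad^2\delta:\D\bD$, and $\Grad^2\delta\leq\kappa\bI$.
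\end{proof}

\subsection{Multipliers in the plane}

\begin{Proposition}\label{Pplane}
A planar exterior domain without a double normal admits a multiplier.
\end{Proposition}

\begin{proof}
Suppose there is no multiplier. Consider the continuous symmetric matrix fields on $\Ov\Omega\cap H$. The open cone of positive definite fields is then disjoint from the convex cone of symmetric gradients of fields with $\vZ\cdot\vn\leq0$. By the Hahn--Banach theorem, there is a positive semidefinite measure $\bD$ with non--empty support $S\subset\Ov\Omega\cap H$ such that
\begin{equation}\label{compr}
\int\Grad\vZ:\D\bD\leq0\quad\mbox{whenever }\vZ\cdot\vn\leq0\mbox{ on }\Gamma.
\end{equation}
We reach a contradiction by sweeping $\Omega\cap H$ with chords.

\medskip\noindent{\bf Step 1: a maximum principle.}
\emph{Let $\ell$ be affine with unit gradient $\ve$. Let $S'$ be relatively open and closed in $S\cap\{\ell\geq0\}$, with $\ve\cdot\vn<0$ on $S'\cap\Gamma$. Then $S'\cap\{\ell>0\}=\emptyset$.}

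Choose a cut--off $\zeta\geq0$ equal to $1$ near $S'$, vanishing near the rest of $S\cap\{\ell\geq0\}$ and near $\{x\in\Gamma:\ve\cdot\vn\geq0\}$. For small $\eta\geq0$, the field $\vZ=\zeta h(\ell)(\ve+\eta x)$ is allowed in \eqref{compr}. With $\eta=0$ we get $\bD\ve=0$ on $S'\cap\{\ell>0\}$. With $\eta>0$ we then get $\int_{S'}h(\ell)\D\tr\bD\leq0$. So $S'\cap\{\ell>0\}$ is a relatively open subset of the support and has measure zero. Hence it is empty.

\medskip\noindent{\bf Step 2: pockets.}
The obstacle is connected, since otherwise a shortest segment joining two different components would be a double normal. Thus $\Gamma$ is a Jordan curve. A chord $\sigma$ divides $\Omega$ into an unbounded component and a bounded one, the \emph{pocket} $P_\sigma$. The set $\Ov{P_\sigma}\setminus\Ov\sigma$ is relatively open in $\Ov\Omega$. Let $\nu_\sigma$ be the unit normal to $\sigma$ pointing out of $P_\sigma$.

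We need a covering property. Let $V$ be relatively closed in $\Omega$, with $\Omega\setminus V$ bounded. Suppose that the relative boundary of $V$ is a union of chords $\sigma^j$, that $V$ occupies one side of each $\sigma^j$, and that each $V\setminus\sigma^j$ is connected. Then
\begin{equation}\label{cover}
P_{\sigma^j}\cap V=\emptyset,\qquad \Ov\Omega\setminus\Ov V\subset\bigcup_j\Ov{P_{\sigma^j}}.
\end{equation}
The first claim holds because $V\setminus\sigma^j$ is connected and unbounded. For the second, a point of $\Ov\Omega\setminus\Ov V$ lies in the closure of a component of $\Omega\setminus V$. As $\Omega$ is connected, this component borders some $\sigma^j$. It does so from the side of the pocket, so it lies in $P_{\sigma^j}$.

Let $\mathcal A$ be the family of chords $\sigma$ such that
\[
\nu_\sigma\cdot\vn\leq0\mbox{ at both ends},\qquad S\cap\Ov\sigma=\emptyset,\qquad S\cap\Ov{P_\sigma}\neq\emptyset.
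\]
We claim that $\mathcal A\neq\emptyset$. A supporting line of $H$ with outer normal $\ve$ meets $\Gamma$ only at points where $\vn=-\ve$. Step 1, applied to this line shifted slightly inwards, shows that $S\subset\Int H$. The components of $\partial H\setminus K$ are chords with $\nu_\sigma\cdot\vn=-1$ at both ends. By \eqref{cover} with $V=\Omega\setminus\Int H$, one of them belongs to $\mathcal A$.

\medskip\noindent{\bf Step 3: a minimizing sequence.}
Choose $\sigma_k=(y_k,z_k)\in\mathcal A$ such that the areas $|P_{\sigma_k}|$ tend to their infimum over $\mathcal A$. We may assume $y_k\to y$, $z_k\to z$ and $\nu_{\sigma_k}\to\nu$.

Suppose $y=z$. As $\Gamma$ is a graph near $y$, the pockets shrink to $y$. Apply Step 1 with $\ve=-\vn(y)$, $\ell(y)>0$ and $S'=S\cap\Ov{P_{\sigma_k}}$, for large $k$. It gives $S'=\emptyset$, a contradiction.

Hence $y\neq z$ and $[y,z]\subset\Ov\Omega$. At the points of $\Gamma$ interior to this segment we have $\vn=\pm\nu$, and at the ends $\nu\cdot\vn\leq0$. The segment is not a double normal, so we may assume $\nu\cdot\vn(z)<0$. Take coordinates with $y=0$, $z$ on the positive $x_1$--axis and $\nu=(0,1)$. For $\ve=(\sin\theta,\cos\theta)$, $0\leq\theta\leq\pi/4$, consider the possibly degenerate triangle
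\[
\Delta=\{x-s\ve:\ x\in[y,z],\ 0\leq s\leq\ve\cdot x\}.
\]
We can choose $\theta$ so that
\begin{equation}\label{trans}
\ve\cdot\vn(y)<0,\qquad\ve\cdot\vn(z)<0,\qquad \ve\cdot\vn\neq0\ \mbox{ on }\Gamma\cap\Delta.
\end{equation}
If $\nu\cdot\vn(y)<0$, take $\theta=0$. Otherwise $\vn(y)=(-1,0)$. Then, in a disc about $y$ independent of $\theta$, the triangle meets $\Gamma$ only at $y$. Outside this disc, $\nu\cdot\vn$ is bounded away from zero on $\Gamma\cap[y,z]$. So any small $\theta>0$ works.

By \eqref{trans}, there is a neighborhood $N$ of $\Delta$ with $|\ve\cdot\vn|\geq c>0$ on $\Gamma\cap N$. Put $\ell(x)=\ve\cdot x+3\ep$ and fix $\ep>0$ small. For all large $k$, we have $\ell\geq2\ep$ on $\Ov{\sigma_k}$, $\ve\cdot\nu_{\sigma_k}\geq\frac12$, and $\ve\cdot\vn<0$ at $y_k$ and $z_k$. Moreover, the segments $\{x-s\ve:0\leq s\leq\ell(x)\}$, $x\in\Ov{\sigma_k}$, lie in $N$.

\medskip\noindent{\bf Step 4: pushing the chord inwards.}
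For $x\in\Ov{\sigma_k}$, let $s(x)$ be the smaller of $\ell(x)$ and the first $s\geq0$ for which $x-s\ve\in\Gamma$. At a first hitting point $\ve\cdot\vn\leq0$, hence $\ve\cdot\vn\leq-c$. By the implicit function theorem, $s(\cdot)$ is Lipschitz, uniformly in $k$. It vanishes at $y_k$ and $z_k$. Set
\[
W=\{x-s\ve:\ x\in\Ov{\sigma_k},\ 0\leq s\leq s(x)\}\subset\Ov{P_{\sigma_k}}.
\]
Then $\ve\cdot\vn<0$ on $W\cap\Gamma$, and the relative boundary of $W$ in $\Ov\Omega\cap\{\ell\geq0\}$ is contained in $\Ov{\sigma_k}$, which misses $S$. By Step 1 with $S'=S\cap W$, the set $W'=W\cap\{\ell\geq\ep\}$ does not meet $S$.

The set $W\cap\Omega\cap\{\ell=\ep\}$ is a union of chords $\sigma^j$, whose closures lie in $W'$. Apply \eqref{cover} to $V=(\Omega\setminus P_{\sigma_k})\cup(W'\cap\Omega)$. It shows that $\nu_{\sigma^j}=\ve$, that $P_{\sigma^j}\subset P_{\sigma_k}\setminus W'$, and that the closed pockets $\Ov{P_{\sigma^j}}$ cover $S\cap\Ov{P_{\sigma_k}}$. Hence some $\sigma^j$ belongs to $\mathcal A$.

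The thickness of $W'$ in the direction $\ve$ is $\min\{s(x),\ell(x)-\ep\}$. It is uniformly Lipschitz, vanishes at the ends of $\sigma_k$, and is at least $\ep$ above $\sigma^j$. So $|W'|\geq c'>0$, with $c'$ independent of $k$. Thus $|P_{\sigma^j}|\leq|P_{\sigma_k}|-c'$, which for large $k$ is below the infimum. This is the desired contradiction.
\end{proof}

\subsection{Strong convergence}

The following argument is taken from \cite[Section 4]{FH}.

\begin{Lemma}\label{Lstrong}
If $A$ is compact and $\tr\bD(A)=0$, the approximation converges strongly on $A\cap\Omega$.
\end{Lemma}

\begin{proof}
All norms are taken over $(0,T)\times(A\cap\Omega)$. By \eqref{port} for the internal energy, $\limsup\|\vr_n\|_{L^\gamma}\leq\|\vr\|_{L^\gamma}$. Hence $\vr_n\to\vr$ in $L^\gamma$.

Any weak $L^2$ limit point $\vw$ of $\vw_n=\vm_n/\sqrt{\vr_n}$ satisfies $\sqrt\vr\,\vw=\vm$. By \eqref{port} for the kinetic energy,
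\[
\limsup\|\vw_n\|_{L^2}\leq\|\vm/\sqrt\vr\|_{L^2}\leq\|\vw\|_{L^2}.
\]
So $\vw=\vm/\sqrt\vr$ and $\vw_n\to\vw$ in $L^2$. This gives $\vm_n\to\vm$ in $L^{\frac{2\gamma}{\gamma+1}}$ and $E_n\to E$ in $L^1$. Interpolation with \eqref{bound} gives every finite exponent in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The set $R^d\setminus H$ is a union of open half--spaces contained in $\Omega$. Apply Proposition \ref{Phalf} and Lemma \ref{Lstrong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{Pplane}, there is a multiplier $\vZ$ in both cases. By Proposition \ref{Phalf}, $\bD$ is supported in $\Ov\Omega\cap H$. Hence Proposition \ref{Pwall} yields
\[
\mathfrak E(R^d)\leq C\int\Grad\vZ:\D\bD\leq C'\int_\Gamma\kappa\D\mathfrak E\leq C'\omega.
\]
The last inequality is lower semicontinuity on the open sets $\{|\delta|<r\}$. Now \eqref{port} gives \eqref{est}. If $\omega=0$, Lemma \ref{Lstrong} applies with $A=\Ov{B_L}$.
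\end{proof}

\section{Exact solutions that converge only weakly}
\label{N}

We prove Theorem \ref{T3}. Throughout, $d=2,3$ and $p_\infty=p(\vr_\infty)$. We fix an open ball $B\supset H$ and set $G=\Omega\cap B$, a bounded smooth domain.

\subsection{From stresses to solutions}

The problem reduces to constructing stresses that are nearly in equilibrium.

\begin{Proposition}\label{Preal}
Let $\bS_n\in C(\Ov G;R^{d\times d}_{\rm sym})$ be bounded in $L^1(G)$. Suppose that
\begin{equation}\label{almost}
\int_G\bS_n:\Grad\bfphi\dx=\int_G\vf_n\cdot\bfphi\dx\quad\mbox{for all tangential }\bfphi,\qquad \vf_n\to0\mbox{ in }L^4(G).
\end{equation}
Suppose also that $\bS_n+q_n\bI\geq0$, where $q_n\in C(\Ov G)$, $0\leq q_n\leq p_\infty/2$, and $q_n\to0$ in $L^1(G)$. Then, for $n$ large, there are conservative solutions tending weakly to rest, equal to $[\vr_\infty,0]$ outside $G$, such that
\[
|\vm_n|^2/\vr_n-\tr\bS_n\to0\quad\mbox{in }L^1(G).
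\]
\end{Proposition}

We prepare the proof by three lemmas. The first removes the error in \eqref{almost}. A \emph{rigid motion} is an affine vector field with skew--symmetric gradient.

\begin{Lemma}\label{Lcorr}
Let $\vf\in L^4(G;R^d)$ be orthogonal to all rigid motions tangent to $\Gamma$. Then there is $\bS'\in C(\Ov G;R^{d\times d}_{\rm sym})$ such that $\|\bS'\|_{L^\infty}\leq C\|\vf\|_{L^4}$ and $\int_G\bS':\Grad\bfphi\dx=\int_G\vf\cdot\bfphi\dx$ for all tangential $\bfphi$.
\end{Lemma}

\begin{proof}
For $g\in C_c^\infty(B)$ and a rigid motion $\vY$ we have $\int_G\Grad g\cdot\vY\dx=\int_\Gamma g\,\vY\cdot\vn\D S$. As $g$ varies, we obtain all linear functionals of $\vY$ that vanish on the rigid motions tangent to $\Gamma$. So there is $g$ in a fixed finite dimensional space, with $\|g\|_{C^1}\leq C\|\vf\|_{L^4}$, such that $\vf'=\vf+\Grad g$ is orthogonal to all rigid motions.

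Bogovskii's operator is a bounded right inverse of the divergence, from functions of zero mean in $W_0^{k,4}(G)$ to $W_0^{k+1,4}(G)$, $k=0,1$, see \cite[Section III.3]{Gal}. Use it to solve $\partial_jA_{ij}=-f_i'$ with $A\in W_0^{1,4}$. Orthogonality to rotations shows that $A_{ij}-A_{ji}$ has zero mean. Solve $\partial_kC_{ijk}=A_{ij}-A_{ji}$ with $C\in W^{2,4}_0$ skew in $i,j$. Following Belinfante's symmetrization, put
\[
M_{ijk}=\tfrac12(C_{ijk}-C_{ikj}-C_{jki}).
\]
Then $M$ is skew in $j,k$, and $M_{ijk}-M_{jik}=C_{ijk}$. Hence $S''_{ij}=A_{ij}-\partial_kM_{ijk}$ is symmetric, has divergence $-\vf'$, and belongs to $W_0^{1,4}(G)\subset C(\Ov G)$. Take $\bS'=\bS''+g\bI$.
\end{proof}

The second is the oscillatory lemma of \cite{DLS,Chi}, in the variable coefficient form of Donatelli, Feireisl and Marcati \cite[Lemma 3.1]{DFM}. There it is written in terms of $\frac12\tr\bQ$ and the traceless part of $\bQ$.

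\begin{Lemma}\label{Losc}
Let $U\subset R\times R^d$ be bounded and open. Let $r>0$, $\mathbf h$ and the symmetric matrix $\bQ$ be continuous on $U$, with $r$ and $1/r$ bounded, $\mathbf h\otimes\mathbf h/r<\bQ$ and $\tr\bQ\leq M$. Then there are $\vw_j\in C_c^\infty(U;R^d)$ and symmetric traceless $\bG_j\in C_c^\infty(U;R^{d\times d})$ such that
\[
\partial_t\vw_j+\Div\bG_j=0,\qquad\Div\vw_j=0,\qquad\frac{(\mathbf h+\vw_j)\otimes(\mathbf h+\vw_j)}r<\bQ+\bG_j,
\]
$\vw_j\to0$ weakly in $L^2(U)$, and
\[
\liminf_{j\to\infty}\int_U\frac{|\vw_j|^2}r\geq\Lambda(M)\int_U\Big(\tr\bQ-\frac{|\mathbf h|^2}r\Big)^2,\qquad\Lambda(M)>0.
\]
\end{Lemma}

The third is its standard consequence.

\begin{Lemma}\label{Lci}
Let $V\subset R^d$ be bounded and open, and let $I$ be a bounded open interval. Let $r>0$ and $\bQ>0$ be continuous on $\Ov V$. Then there is $\vm\in L^\infty(I\times R^d;R^d)$, vanishing for $x\notin V$, such that $|\vm|^2/r=\tr\bQ$ a.e.\ in $I\times V$ and
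\[
\Div\vm=0,\qquad\partial_t\vm+\Div\Big[1_V\Big(\frac{\vm\otimes\vm}r-\bQ\Big)\Big]=0\qquad\mbox{in }\mathcal D'(I\times R^d).
\]
\end{Lemma}

\begin{proof}
Let $U=I\times V$, and use the scalar product of $L^2(U)$ with weight $1/r$. Start from $\vm^0=0$, $\bG^0=0$. Apply Lemma \ref{Losc} to $\vm^k$ and $\bQ+\bG^k$, and add one of the resulting pairs to $[\vm^k,\bG^k]$ to obtain $[\vm^{k+1},\bG^{k+1}]$. We can choose the increment $\vw^k=\vm^{k+1}-\vm^k$ so that
\[
\|\vw^k\|^2\geq\frac\Lambda2\int_U\Big(\tr\bQ-\frac{|\vm^k|^2}r\Big)^2,\qquad|\langle\vw^k,\vw^j\rangle|\leq2^{-k-j}\quad\mbox{for }j<k.
\]
The $\vm^k$ are uniformly bounded, because $|\vm^k|^2/r<\tr\bQ$. Near orthogonality gives $\sum\|\vw^k\|^2<\infty$, and then $\vm^k\to\vm$ in $L^2$. The positive matrices $\bQ+\bG^k-\vm^k\otimes\vm^k/r$ have traces tending to zero in $L^2(U)$. Hence $\bG^k\to\vm\otimes\vm/r-\bQ$ in $L^2(U)$, and we pass to the limit in the linear equations.
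\end{proof}

\begin{proof}[Proof of Proposition \ref{Preal}]
By \eqref{almost}, $\vf_n$ is orthogonal to the rigid motions tangent to $\Gamma$. Let $\bS_n'$ be given by Lemma \ref{Lcorr}. Set
\[
\bS=\bS_n-\bS_n',\qquad q=q_n+\|\bS_n'\|_{L^\infty}+1/n,
\]
with the operator norm on matrices. For large $n$ we have $0<q\leq\frac34p_\infty$ and $\bS+q\bI>0$ on $\Ov G$. Also $\int_G\bS:\Grad\bfphi\dx=0$ for tangential $\bfphi$. Define $r_0(x)$ by $p(r_0)=p_\infty-q$, and let
\[
\bQ(x,r)=\bS(x)+(p_\infty-p(r))\bI,\qquad b(x,r)=\frac{\tr\bQ(x,r)}{2r}+\frac\gamma{\gamma-1}\frac{p(r)}r.
\]
For $r$ uniformly close to $r_0(x)$ we have $\bQ>0$ and, since $d\geq2$,
\[
\partial_rb=-\frac{\tr\bQ}{2r^2}+\Big(1-\frac d2\Big)\frac{p'(r)}r<0.
\]
Divide $G$ into cells $V_j$ by a cubic grid of mesh less than $1/n$. If the mesh is small enough, the strict monotonicity of $b$ yields a continuous $\vr_n$ on each $\Ov{V_j}$ such that
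\[
|\vr_n-r_0|<1/n,\qquad\bQ(x,\vr_n(x))>0,\qquad b(x,\vr_n(x))=b_j\mbox{ is constant}.
\]
Apply Lemma \ref{Lci} in each cell, with $r=\vr_n$, $\bQ=\bQ(x,\vr_n(x))$ and $I=(-1,T+1)$. Let $\vm_n=\sum_j\vm_{n,j}$ be the sum of the resulting fields. Put $\vr_n=\vr_\infty$ outside $G$.

The continuity equation holds up to the boundary, since $\partial_t\vr_n=0$ and $\Div\vm_n=0$ in all of $R^d$. For a test field with $\bfphi\cdot\vn|_\Gamma=0$, Lemma \ref{Lci} and the identity $\bQ+p(\vr_n)\bI=\bS+p_\infty\bI$ give
\[
\int_0^T\!\!\int_\Omega[\vm_n\cdot\partial_t\bfphi+\bF(\vr_n,\vm_n):\Grad\bfphi]\dx\dt
=\int_0^T\Big[\int_G\bS:\Grad\bfphi\dx+p_\infty\int_\Omega\Div\bfphi\dx\Big]\dt=0.
\]
The energy $E_n$ is independent of $t$. The flux in \eqref{energy} equals $\sum_jb_j\vm_{n,j}$, which is solenoidal in $R^d$. So \eqref{energy} holds.

The densities are uniformly bounded and tend to $\vr_\infty$ in measure. In $G$ we have
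\[
|\vm_n|^2/\vr_n=\tr\bS_n-\tr\bS_n'+d\,(p_\infty-p(\vr_n)).
\]
This gives \eqref{bound} and the asserted convergence of the kinetic energy. Finally, $\vm_{n,j}$ is solenoidal with compact support, so its spatial mean vanishes for a.a.\ $t$. As the mesh tends to zero and $\vm_n$ is bounded in $L^2$, we conclude that $\vm_n\to0$ weakly.
\end{proof}

\subsection{A stress filling the convex hull}

A \emph{Killing field} of $\Gamma$ is a smooth tangent field $\vX$ on $\Gamma$ such that $\tau\cdot(\Grad\vX)\tau=0$ for all tangent vectors $\tau$. These fields form a finite dimensional space $\mathfrak g$, and their flows are isometries of $\Gamma$. They need not come from rigid motions. For $d=2$, every component of $\Gamma$ carries one.

\begin{Proposition}\label{Phull}
There is a smooth positive semidefinite field $\bS$ on $\Ov\Omega$, supported in $H$, such that $\Div\bS=0$ in $\Omega$, $\tr\bS>0$ in $\Omega\cap\Int H$, and
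\begin{equation}\label{Kill}
\int_\Gamma\vX\cdot\bS\vn\D S=0\quad\mbox{for all }\vX\in\mathfrak g.
\end{equation}
\end{Proposition}

\begin{proof}
For $x,y\in R^d$, define a positive semidefinite measure $\bT_{x,y}$ by
\[
\int\Psi:\D\bT_{x,y}=\int_0^1\Psi(x+s(y-x)):(y-x)\otimes(y-x)\D s.
\]
Take points $y_1,\dots,y_k$ and weights $\theta_i>0$ with $\sum\theta_i=1$, and let $x=\sum\theta_iy_i$. We call $\bT=\sum\theta_i\bT_{x,y_i}$ the \emph{star} with tips $y_i$ and center $x$. It satisfies
\[
\int\Grad\bfphi:\D\bT=\sum_i\theta_i\,\bfphi(y_i)\cdot(y_i-x),
\]
so its divergence is supported at the tips. A star is \emph{free} if $y_i\in\Gamma$, $x\in\Omega$ and $[x,y_i)\subset\Omega$ for all $i$. For a chord $(y,z)$, the measure $\bT_{y,z}$ is a positive multiple of a free star with two tips.

Take a star with tips in $\Int K$. Mollify it at a scale smaller than the distance of the tips from $\Gamma$, and restrict it to $\Ov\Omega$. Let $\mathcal C$ be the convex cone generated by the fields so obtained. Its elements are smooth, positive semidefinite, solenoidal in $\Omega$ and supported in $H$. The set $\Int H$ is the convex hull of $\Int K$. Hence each $x\in\Omega\cap\Int H$ is the center of such a star, and some element of $\mathcal C$ has positive trace at $x$.

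Fix $\vX\in\mathfrak g$, extend it to a field in $C_c^\infty(R^d;R^d)$, and put
\[
M(\bT)=\int_\Omega\Grad\vX:\D\bT.
\]
For $\bS\in\mathcal C$, $M(\bS)$ is the integral in \eqref{Kill}. The key claim is:
\begin{equation}\label{claim}
\mbox{if }M\geq0\mbox{ on }\mathcal C,\mbox{ then }M=0\mbox{ on }\mathcal C.
\end{equation}
Assume $M\geq0$ on $\mathcal C$.

\medskip\noindent{\bf Step 1: $M\geq0$ on free stars.}
Move the tips of a free star $\bT$ slightly into $\Int K$, keep the weights, and mollify at a much smaller scale. The resulting measures converge weakly to $\bT$. Since $\bT$ does not charge $\Gamma$, their restrictions to $\Omega$ converge as well. Hence $M(\bT)\geq0$.

\medskip\noindent{\bf Step 2: $M=0$ on free stars.}
Fix the weights. For $\mathbf y=(y_1,\dots,y_k)\in\Gamma^k$, let
\[
F(\mathbf y)=\min\sum_i\theta_i\int_0^1|\dot c_i|^2\D s,
\]
the minimum being taken over $W^{1,2}$ curves $c_i$ in $\Ov\Omega$ with a common initial point and $c_i(1)=y_i$. It is attained by the direct method. It equals $\min_z\sum\theta_i\,{\rm dist}_{\Ov\Omega}(z,y_i)^2$ for the intrinsic distance, so $F$ is continuous.

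The flow $\Phi_t$ of $\vX$ preserves $\Gamma$ and $\Ov\Omega$. For a minimizer $(c_i)$, let $J(t)$ be the value of the functional on the curves $\Phi_t\circ c_i$. Then
\begin{equation}\label{J}
F(\Phi_t\mathbf y)\leq J(t),\qquad J(0)=F(\mathbf y),\qquad J'(0)=2\sum_i\theta_i\int_0^1\dot c_i\cdot(\Grad\vX)(c_i)\,\dot c_i\D s.
\end{equation}
We show that $J'(0)\geq0$. On the set $\{c_i\in\Gamma\}$, the vector $\dot c_i$ is tangent a.e., so the integrand vanishes. On each component of $\{c_i\in\Omega\}$, the curve is affine by minimality. A component not containing $s=0$ describes a chord, and its contribution is non--negative by Step 1. If the common initial point $z$ lies in $\Omega$, there remain the initial pieces $[0,s_i)$, ending at points $y_i^*\in\Gamma$. Minimality with respect to $z$ gives $\sum(\theta_i/s_i)(y_i^*-z)=0$. So $\sum(\theta_i/s_i)\bT_{z,y_i^*}$ is a positive multiple of a free star. The initial pieces contribute twice the value of $M$ on this measure, which is non--negative.

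By \eqref{J}, applied at each point of an orbit, the continuous function $t\mapsto F(\Phi_{-t}\mathbf y)$ has non--positive upper right derivative. Hence it is non--increasing. But $\Phi_t$ preserves the surface measure, so $\int_{\Gamma^k}F(\Phi_{-t}\mathbf y)\D\mathbf y$ does not depend on $t$. By continuity, $F(\Phi_t\mathbf y)=F(\mathbf y)$ for all $t$ and $\mathbf y$.

The legs of a free star $\bT$ form a minimizer for its tips, since they minimize the functional even among curves in $R^d$. For this minimizer, $J(t)\geq F(\Phi_t\mathbf y)=J(0)$ for $t$ of both signs. Hence $2M(\bT)=J'(0)=0$.

\medskip\noindent{\bf Step 3: $M=0$ on $\mathcal C$.}
Consider a star with tips in $\Int K$ and center $x$. If $x\in\Omega$, let $y_i^*=x+s_i(y_i-x)$ be the first points at which the legs meet $\Gamma$. The part of the star up to these points is $\sum(\theta_i/s_i)\bT_{x,y_i^*}$, a positive multiple of a free star. All remaining parts of the star in $\Omega$ are positive multiples of chords, whether or not $x\in\Omega$. By Step 2, $M$ vanishes on the star. A mollified star is an average of translates with tips in $\Int K$. This proves \eqref{claim}.

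\medskip\noindent{\bf Step 4: conclusion.}
The integral in \eqref{Kill} defines a linear map $\mu$ from the span of $\mathcal C$ to $\mathfrak g^*$. By \eqref{claim}, every linear functional that is non--negative on the convex cone $\mu(\mathcal C)$ vanishes on it. In finite dimensions, such a cone is a linear subspace. So for each $\bS'\in\mathcal C$ there is $\bS''\in\mathcal C$ with $\mu(\bS'+\bS'')=0$.

Thus every point of $\Omega\cap\Int H$ has a neighborhood in which some element of $\mathcal C\cap\ker\mu$ has positive trace. Take a countable subcover, and sum the corresponding elements with positive coefficients so small that the series converges in every $C^k$.
\end{proof}

\subsection{The wall layer}

\begin{proof}[Proof of Theorem \ref{T3}\,{\rm (i)}]
Let $\bS$ be given by Proposition \ref{Phull}. Put $\Pi=\bI-\vn\otimes\vn$. For tangent fields on $\Gamma$, let $\mathcal L\vY=\Pi(\Grad\vY)_{\rm sym}\Pi$. This operator has injective symbol and kernel $\mathfrak g$. So $\mathcal L^*\mathcal L$ is elliptic and self--adjoint on the closed manifold $\Gamma$, cf.\ \cite{BE}. By \eqref{Kill} and the Fredholm alternative, there is a smooth $\vY$ such that $\bA=\mathcal L\vY$ satisfies
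\begin{equation}\label{memb}
\int_\Gamma\bA:\Grad\bfphi\D S+\int_\Gamma\bfphi\cdot\bS\vn\D S=0\quad\mbox{for all tangential }\bfphi.
\end{equation}
For such fields, $\int_\Gamma\Pi:\Grad\bfphi\D S=0$. Adding a large multiple of $\Pi$ to $\bA$, we may therefore assume $\bA\geq\Pi$, with $\bA\vn=0$ and \eqref{memb} unchanged.

Extend $\bA$ as a constant along the normals, so that $\bA\Grad\delta=0$ near $\Gamma$. On $\Gamma$, the rows of $\bA$ are tangent, and their surface divergence equals their divergence in $R^d$. Integrating by parts in \eqref{memb}, we find a smooth function $\lambda$ such that
\begin{equation}\label{lambda}
\bS\Grad\delta+\Div\bA=\lambda\Grad\delta\quad\mbox{on }\Gamma.
\end{equation}
After multiplying $\bS$, $\bA$ and $\lambda$ by a small positive constant, we have $|\lambda|\leq p_\infty/2$. Define
\[
\bS_\ep=(1-\beta_\ep)\,\bS-\frac1\ep\beta'\Big(\frac\delta\ep\Big)\bA+\beta_\ep\lambda\,\bI,\qquad q_\ep=\frac{p_\infty}2\beta_\ep.
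\]
The second term is the jet along the wall. The third is the change of pressure that holds it in place.

These fields are bounded in $L^1(G)$, vanish near $\partial B$, and satisfy $\bS_\ep+q_\ep\bI\geq0$. On $\Gamma$ we have $\bS_\ep=\lambda\bI$. Hence \eqref{almost} holds with $\vf_\ep=-\Div\bS_\ep$, and
\[
\Div\bS_\ep=-\frac1\ep\beta'\Big(\frac\delta\ep\Big)\big[\bS\Grad\delta+\Div\bA-\lambda\Grad\delta\big]+\beta_\ep\Grad\lambda.
\]
By \eqref{lambda}, the bracket is $O(\delta)$. So $\vf_\ep$ is uniformly bounded and supported in $\{\delta\leq\ep\}$, and it tends to zero in $L^4(G)$.

Proposition \ref{Preal}, with $\ep=1/n$, gives the solutions, with $e=\tr\bS$ and $e_\Gamma=\tr\bA$. The last assertion follows because $|\vm_n|^2\to\vr_\infty e$ in measure, and $e>0$ a.e.\ in $\Omega\cap H$.
\end{proof}

\subsection{Concentration on a double normal}

\begin{proof}[Proof of Theorem \ref{T3}\,{\rm (ii)}]
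Let the double normal be $\Sigma=[0,l]\times\{0\}$. The points of $\Gamma$ interior to $\Sigma$ form two disjoint compact sets, on which $\vn=(0,1)$ and $\vn=(0,-1)$, respectively. Choose $g\in C_c^\infty(0,l)$ equal to $-1$ near the first set and to $1$ near the second.

Near each end of $\Sigma$, take normal coordinates for $\Gamma$, and glue them to the identity by a cut--off in the first variable. This gives a diffeomorphism $Y(u,v)$ of a neighborhood of $\Sigma$ with the following properties. It fixes $\Sigma$ pointwise and is the identity near the two compact sets. For $u\in\{0,l\}$, the point $Y(u,v)$ lies on $\Gamma$ and $\partial_uY$ is normal to $\Gamma$.

For small $\ep$, consider the curves
\[
c_s(u)=Y\big(u,\ep(g(u)+s)\big),\qquad 0\leq u\leq l,\quad|s|\leq1/2.
\]
They lie in $\Omega$ except for their ends, where they are perpendicular to $\Gamma$. The Jacobian $j_\ep$ of $(u,s)\mapsto c_s(u)$ is comparable to $\ep$. Since $\partial_u^2Y(u,0)=0$, we have $\ddot c_s=O(\ep)$.

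Take $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi\geq0$ and $\int\chi=1$. Define $\bS_\ep=j_\ep^{-1}\chi(s)\,\dot c_s\otimes\dot c_s$ at the point $c_s(u)$, and $\bS_\ep=0$ elsewhere. This field is continuous on $\Ov G$ and positive semidefinite. Its trace converges weakly-(*) to the length measure on $\Sigma$. For tangential $\bfphi$, integration by parts along the curves produces no boundary terms:
\[
\int_G\bS_\ep:\Grad\bfphi\dx=-\int\chi(s)\int_0^l\ddot c_s\cdot\bfphi(c_s)\D u\D s.
\]
So \eqref{almost} holds with $\vf_\ep=-j_\ep^{-1}\chi\,\ddot c_s$, which is uniformly bounded and supported in a set of area $O(\ep)$. Proposition \ref{Preal} applies with $q_n=0$.

For the resulting solutions, $\omega\leq\frac T2\int_{\Sigma\cap\Gamma}\kappa\D\mathcal H^1$. The curvature of $\Gamma$ vanishes at every non--isolated point of $\Sigma\cap\Gamma$, and the isolated points are countable. Hence $\omega=0$.
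\end{proof}

\section{Concluding remarks}
\label{R}

\noindent{\bf Growth at infinity.}
Condition \eqref{growth} cannot be relaxed from $o(L)$ to $O(L)$ for any $d\geq2$. For a non--zero $\chi\in C_c^\infty(R^{d-1})$, the shear flows
\[
\vr_n=1,\qquad\vm_n=\big(\chi(x_2,\dots,x_d)\sin(nx_2),0,\dots,0\big)
\]
are smooth steady solutions in $R^d$. They converge weakly but not strongly to the state of rest, and their energy defect in $B_L$ is $O(L)$.

\medskip\noindent{\bf Local and global norms.}
In the arXiv version of \cite[Theorem 2.6]{FH}, strong convergence is stated in norms over the whole space. This requires, in addition, that no energy escapes to infinity. Indeed, take a steady circular vortex in $R^2$ that equals $[\vr_\infty,0]$ outside a disc, and translate it to infinity. The translates converge weakly to rest and stay at a fixed distance from it in the global norms. The local conclusion of Theorem \ref{T1} is thus the best possible in general.

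\medskip\noindent{\bf Admissibility.}
The solutions in Theorem \ref{T3} are weakly continuous in time on $(-1,T+1)$. After a shift of time, $|\vm_n(0,\cdot)|$ coincides with its time independent value. They then satisfy the energy inequality of \cite[Definition 2.2]{FH} for their own initial data. By \eqref{energy}, they also solve the complete Euler system with constant specific entropy.

\medskip\noindent{\bf What is not proved.}
As in \cite[Theorem 2.6]{FH}, we make no assumption on initial data, and the initial data in Theorem \ref{T3} do not converge strongly. We do not know what changes if strong convergence of the data and the local energy inequality are both imposed. For $d\geq3$, we have shown that a multiplier is sufficient in Theorem \ref{T2}, but not that it is necessary.

\end{document}
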